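\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bGc}{\check{\mathbf{\Gamma}}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bLc}{\check{\mathbf{\Lambda}}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\Diff}{\mathsf{D}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ne}{\mathsf{N}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\ww}{\omega^\omega}
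\newcommand{\re}{\upharpoonright}

\begin{document}

\title[Wadge classes of ideals of compact sets]{The Wadge classes of the ideals and $\sigma$-ideals of compact sets under determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kechris, Louveau and Woodin, a coanalytic $\sigma$-ideal of compact sets is either $G_\delta$ or complete coanalytic. Assuming the Axiom of Determinacy, we determine the Wadge classes of all $\sigma$-ideals of compact sets. Apart from six Borel classes, they are the non-selfdual classes that contain the coanalytic sets and are closed under countable intersections, together with two kinds of limits of such classes. We solve the same problem for ideals of compact sets, where the Borel case needs no determinacy assumption. Finally, above a low level of complexity, we classify up to homeomorphism the meager and the comeager ideals on the Cantor set that have the same complexity in every open set.
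\end{abstract}

\maketitle

\tableofcontents

Our base theory is $\mathsf{ZF}+\mathsf{DC}$, and all spaces are separable and metrizable. The determinacy assumptions in force are described in \S\ref{sub_det}.

\section{Introduction}

\subsection{History}

Given a non-empty Polish space $E$, denote by $\KK(E)$ the space of its compact subsets, with the Vietoris topology. Many notions of smallness in analysis and topology give rise to families of the following kind.

\begin{definition}
An \emph{ideal on $E$} is a set $\II\subseteq\KK(E)$ that contains $\varnothing$ and is closed under compact subsets and finite unions. It is a \emph{$\sigma$-ideal} if it contains every compact set that is covered by countably many of its members.
\end{definition}

The descriptive theory of these families begins with the following dichotomy (see \cite{klw} or \cite[\S33.B]{kechris}). Its applications include the theory of sets of uniqueness \cite{kl}, and the subject is surveyed in \cite{mz}.

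\begin{theorem}[Kechris, Louveau, Woodin]\label{thm_klw}
A coanalytic $\sigma$-ideal of compact sets is either $\bP^0_2$ or $\bP^1_1$-complete. An analytic $\sigma$-ideal of compact sets is $\bP^0_2$.
\end{theorem}

This leaves two problems. First, what are the possible complexities of $\sigma$-ideals that are not coanalytic? Natural families of thin compact sets do reach the second projective level (see \cite{bkl}), and Theorem \ref{thm_klw} does not describe what happens there.

Second, what are the possible complexities of ideals, even of Borel ones? Dougherty and Louveau showed that $\bP^0_2$ ideals are $\sigma$-ideals (see \cite{mz}), but there are Borel ideals of arbitrarily high rank. Matheron, Solecki and Zelen\'y \cite{msz} obtained trichotomies, to the effect that a sufficiently rich ideal is $\bP^0_3$-hard, or $\bS^0_3$-hard, or a $\sigma$-ideal. The parallel problem for ideals of subsets of $\omega$ has been solved. Its Borel case is due to van Engelen \cite{ve}, who also discussed the connection with ideals of compact sets, and its general case is due to Medini \cite{medini}, under determinacy. To the best of our knowledge, neither of the two problems above has had a complete solution.

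\subsection{Our results}

We solve both problems, measuring complexity in the sense of Wadge. The \emph{complexity} of a subset $A$ of a non-empty Polish space $Z$ is
$$
[A]_Z=\{f^{-1}[A]: f:\ww\longrightarrow Z\text{ is continuous}\}.
$$
For example, $[A]_Z=\bP^1_1$ says that $A$ is $\bP^1_1$-complete. The complexity of an ideal $\II$ on $E$ is $[\II]=[\II]_{\KK(E)}$. The answers involve the following classes. Here $\ell(\bG)\geq1$ means that $\bG$ is closed under gluing along countable $\bD^0_2$ partitions.

\begin{definition}\label{def_productive}
Let $\bG$ be a non-selfdual Wadge class other than $\{\varnothing\}$ and $\{\ww\}$.
\begin{itemize}
\item $\bG$ is \emph{productive} if $\ell(\bG)\geq 1$ and $\bG$ is closed under finite intersections.
\item $\bG$ is \emph{$\sigma$-productive} if $\bP^1_1\subseteq\bG$ and $\bG$ is closed under countable intersections.
\end{itemize}
\end{definition}

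The operations $\SU_0$ and $\PU_0$ below glue sets along disjoint open sets and along clopen partitions respectively. The precise statement is Theorem \ref{thm_main}.

\begin{center}
\textbf{The classification theorem}\\
\smallskip
Under the Axiom of Determinacy, the complexities are exactly the following.\\
\medskip
\begin{tabular}{c|c|c}
& Ideals & $\sigma$-ideals\\\hline
(1) & $\{\ww\},\bD^0_1,\bS^0_1,\bP^0_1,\Diff_2(\bS^0_1)$ & $\{\ww\},\bD^0_1,\bS^0_1,\bP^0_1,\Diff_2(\bS^0_1),\bP^0_2$\\\hline
(2) & the productive classes & the $\sigma$-productive classes\\\hline
(3) & \multicolumn{2}{c}{$\SU_0(\bigcup_n\bG_n)$, where $\bG_0\subsetneq\bG_1\subsetneq\cdots$ are as in (2)}\\\hline
(4) & \multicolumn{2}{c}{$\PU_0(\bigcup_n\bG_n)$, where $\bG_0\subsetneq\bG_1\subsetneq\cdots$ are as in (2)}
\end{tabular}
\end{center}

\medskip

Rows (1)--(3) are realized on $2^\omega$, while row (4) is realized only on non-compact spaces. The coanalytic part of the right column is due to \cite{klw}. The restriction of the theorem to Borel ideals needs no determinacy assumption, and its restriction to projective ideals needs only Projective Determinacy.

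In particular, Theorem \ref{thm_klw} is the first of a series of gaps. A $\sigma$-ideal that is not coanalytic is hard for the differences of coanalytic sets. If its complexity is any larger than that, then it is hard for the countable intersections of Boolean combinations of analytic sets (Corollary \ref{cor_gaps}). As for ideals, closure under finite intersections is an obvious necessary condition. It is not sufficient, as $\Diff_\omega(\bS^0_1)$ shows.

We also determine the role of Baire category. Consider the dense ideals on $2^\omega$ that have complexity $\bG$ in every non-empty open set, where $\bG\nsubseteq\Diff_2(\bS^0_2)$ is productive. Up to a homeomorphism of $\KK(2^\omega)$, exactly one of them is meager. A comeager one exists iff $\ell(\bG)\geq2$, and then it is unique as well (Theorem \ref{thm_top}). In this setting, this turns the lower bounds of the type found in \cite{msz} into an exact list.

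The main idea is to study the complexity of an ideal in arbitrarily small neighborhoods of one of its members $K$. A reduction with values near $K$ can be abandoned, and a new one started much closer to $K$, without harming continuity. This forces strong closure properties on the local complexity. Conversely, closure theorems for Wadge classes from \cite{medini} show that these properties suffice to construct ideals of the prescribed complexity.

\subsection{Organization of the paper}

In \S\ref{sec_prelim} we fix our conventions, and in \S\ref{sec_wadge} we collect the Wadge theory that we need. The closure properties of productive and $\sigma$-productive classes are established in \S\ref{sec_productive}. The classification theorem is proved in \S\ref{sec_ideals}. Baire category and the topological classification are treated in \S\ref{sec_uniform}.

\section{Preliminaries}\label{sec_prelim}

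\subsection{Terminology and notation}

We follow \cite{kechris} for descriptive set theory. Given $s\in\omega^{<\omega}$, set $\Ne_s=\{x\in\ww:s\subseteq x\}$. When no space is indicated, symbols such as $\bS^0_\xi$ and $\bP^1_1$ denote classes of subsets of $\ww$. The classes $\Diff_\eta(\bS^0_\xi)$ form the difference hierarchy, and $\Diff_2(\bG)=\{A\setminus B:A,B\in\bG\}$. We will often use that every non-empty closed subset of $\ww$ is a retract of $\ww$.

\subsection{Determinacy}\label{sub_det}

For the rest of the paper, $\Ss$ is one of the following: the Borel sets, the projective sets, or all subsets of Polish spaces. \emph{We assume that all games on $\omega$ with payoff in $\Ss$ are determined, and all sets, ideals and Wadge classes in our statements are taken within $\Ss$.} In the three cases, the assumption is respectively Martin's theorem, Projective Determinacy, and the Axiom of Determinacy. It implies that the sets in $\Ss$ have the Baire property.

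\subsection{Hyperspaces}

Given a Polish space $E$ and $X\subseteq E$, denote by $\KK(X)$, $\KK_\omega(X)$ and $\Fin(X)$ the collections of compact, countable compact, and finite subsets of $X$. The point $\varnothing$ is isolated in $\KK(E)$. On $\KK^\ast(E)=\KK(E)\setminus\{\varnothing\}$ we use the Hausdorff metric $d$ given by a compatible metric on $E$, with open balls $\Ball(K,\varepsilon)$. Notice that
$$
d(K\cup K',L\cup L')\leq\max\{d(K,L),d(K',L')\}.
$$
The union of a compact subset of $\KK(E)$ is compact, and it depends continuously on that subset (see \cite[Exercise 4.29]{kechris}). We call an ideal $\II$ \emph{meager} or \emph{comeager} if $\II\setminus\{\varnothing\}$ is so in $\KK^\ast(E)$.

Since $K\cup L\in\II$ iff $K,L\in\II$, and since $\varnothing\in\II$, the following is immediate.

\begin{lemma}\label{lem_obvious}
The complexity of an ideal contains $\ww$ and is closed under finite intersections.
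\end{lemma}

\section{Wadge theory: fundamental notions and results}\label{sec_wadge}

\subsection{The basics}

A \emph{Wadge class} is a class of the form $\bG=[A]_{\ww}$, where $A\subseteq\ww$. In this case we say that $A$ \emph{generates} $\bG$. The \emph{dual} of a class $\bG$ is $\bGc=\{\ww\setminus A:A\in\bG\}$, and $\bG$ is \emph{selfdual} if $\bG=\bGc$. Given a space $Z$, set
$$
\bG(Z)=\{A\subseteq Z:f^{-1}[A]\in\bG\text{ for all continuous }f:\ww\longrightarrow Z\}.
$$
For the next theorem see \cite{vw} or \cite[\S4 and \S5]{cmm_constructing}. For the lemma that follows it, which goes back to \cite{lsr}, see \cite[\S6]{cmm_constructing} or \cite[\S3.2]{medini}.

\begin{theorem}[Wadge; Martin, Monk; Steel, Van Wesep]\label{thm_basics}
Let $\bG$ and $\bL$ be Wadge classes.
\begin{enumerate}
\item Either $\bG\subseteq\bL$ or $\bLc\subseteq\bG$.
\item There is no infinite strictly decreasing sequence of Wadge classes.
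\item If $\bG$ is selfdual and generated by $A$, then $A=\bigcup_n(A_n\cap V_n)$, where the $V_n$ form a clopen partition of $\ww$ and each $[A_n]_{\ww}\subsetneq\bG$.
\end{enumerate}
\end{theorem}

We refer to (1) as Wadge's Lemma.

\begin{lemma}[Louveau, Saint Raymond]\label{lem_subspace}
Let $\bG$ be a non-selfdual Wadge class, let $Z$ be a zero-dimensional Polish space, and let $W\subseteq Z$ be Borel. Then $\bG(W)=\{A\cap W:A\in\bG(Z)\}$.
\end{lemma}

Applying this to a copy of $\ww$ inside $2^\omega$, one sees that every non-selfdual Wadge class has the form $[X]_{2^\omega}$ for some $X\subseteq2^\omega$.

\subsection{Level and expansions}

Let $\bG$ be a class of subsets of $\ww$, and let $\xi<\omega_1$. The class $\SU_\xi(\bG)$ consists of the sets $\bigcup_{n}(A_n\cap V_n)$, where $A_n\in\bG$ and the $V_n\in\bS^0_{1+\xi}$ are pairwise disjoint. The class $\PU_\xi(\bG)$ is obtained by also requiring that the $V_n$ cover $\ww$, so that they belong to $\bD^0_{1+\xi}$.

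One says that the \emph{level} of $\bG$ is at least $\xi$, in symbols $\ell(\bG)\geq\xi$, if $\PU_\xi(\bG)=\bG$. We write $\ell(\bG)=\xi$ if this holds for $\xi$ but not for $\xi+1$. Every Wadge class has level at least $0$. If $\varnothing,\ww\in\bG$ and $\ell(\bG)\geq\xi$, then $\bD^0_{1+\xi}\subseteq\bG$. The \emph{expansion} $\bG^{(\xi)}$ consists of the preimages of members of $\bG$ under $\bS^0_{1+\xi}$-measurable functions $\ww\longrightarrow\ww$.

The next theorem comes from the work of Louveau and Saint Raymond, as developed in \cite{cmm_constructing}. It is stated in this form in \cite[\S3.4]{medini}.

\begin{theorem}\label{thm_expansion}
Let $\bG$ be a non-selfdual Wadge class, and let $\xi,\eta<\omega_1$. Then $\ell(\bG)\geq\xi$ iff $\bG=\bL^{(\xi)}$ for some non-selfdual Wadge class $\bL$. Furthermore, $(\bG^{(\eta)})^{(\xi)}=\bG^{(\xi+\eta)}$.
\end{theorem}

The following closure theorem is proved in \cite[\S5.2]{medini}. Its cases $\xi\leq1$ are from \cite{cmm_homogeneous}.

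\begin{theorem}[Medini]\label{thm_closure}
Let $\bG$ be a non-selfdual Wadge class such that $\ell(\bG)\geq\xi$ and $\Diff_n(\bS^0_{1+\xi})\subseteq\bG$ for $1\leq n<\omega$. Then $\bG$ is closed under unions with $\bS^0_{1+\xi}$ sets and under intersections with $\bP^0_{1+\xi}$ sets.
\end{theorem}

Following \cite{cmm_homogeneous}, we call $\bG$ \emph{good} if it satisfies these hypotheses for $\xi=1$.

We will also use Louveau's description of the classes of level $0$ (see \cite[\S3.9]{medini}). Given $1\leq\eta<\omega_1$ and classes $\bD$ and $\bG_\ast$, the class $\SD_\eta(\bD,\bG_\ast)$ consists of the sets $S\cup(A_\ast\setminus U)$, where $A_\ast\in\bG_\ast$ and
$$
U=\bigcup_{\mu<\eta,\,n\in\omega}U_{\mu,n},\qquad
S=\bigcup_{\mu<\eta,\,n\in\omega}\Big(A_{\mu,n}\cap U_{\mu,n}\setminus\bigcup_{\nu<\mu,\,m\in\omega}U_{\nu,m}\Big).
$$
Here $A_{\mu,n}\in\bD$, and for each $\mu$ the sets $U_{\mu,n}$ are open and pairwise disjoint. Notice that $S\subseteq U$ and that $U$ is open.

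\begin{theorem}[Louveau]\label{thm_sd}
Let $\bL$ be a non-selfdual Wadge class with $\ell(\bL)=0$. Then there are $1\leq\eta<\omega_1$, a selfdual class $\bD\subseteq\bL$ and a non-selfdual Wadge class $\bG_\ast\subseteq\bD$ such that $\bL=\SD_\eta(\bD,\bG_\ast)$ and $\bLc=\SD_\eta(\bD,\bGc_\ast)$.
\end{theorem}

\subsection{Complexity in Polish spaces}

Hyperspaces need not be zero-dimensional. The following standard device reduces their study to that of $\ww$ (compare \cite{pequignot}). If $W\subseteq Z$ is a non-empty Polish subspace, we write $[A]_W$ for $[A\cap W]_W$. This class increases with $W$.

\begin{lemma}\label{lem_lift}
Let $Z$ be a non-empty Polish space. There is a continuous open surjection $\pi:\ww\longrightarrow Z$ such that, for all $A\subseteq Z$ and $s\in\omega^{<\omega}$, the class $[A]_{\pi[\Ne_s]}$ is the Wadge class generated by $\{x\in\ww:\pi(s^\frown x)\in A\}$.
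\end{lemma}
\begin{proof}
Fix a complete metric. Choose non-empty open sets $W_s$ such that $W_\varnothing=Z$, $W_s=\bigcup_nW_{s^\frown n}$, $\overline{W_{s^\frown n}}\subseteq W_s$, and $W_{s^\frown n}$ has diameter at most $2^{-|s|}$. Let $\pi(x)$ be the point of $\bigcap_nW_{x\re n}$. Then $\pi$ is continuous and $\pi[\Ne_s]=W_s$.

It suffices to factor each continuous $f:\ww\longrightarrow W_s$ as $\pi\circ g$, with $g:\ww\longrightarrow\Ne_s$ continuous. Starting with $C_s=\ww$, recursively partition $C_t$ into clopen sets $C_{t^\frown n}\subseteq f^{-1}[W_{t^\frown n}]$, some of which may be empty. Then let $g(x)=\bigcup\{t\supseteq s:x\in C_t\}$.
\end{proof}

In particular, every complexity is a Wadge class.

\begin{lemma}\label{lem_glue}
Let $Z$ be a Polish space, let $A\subseteq Z$, and let $\mathcal{U}$ be a non-empty family of non-empty open subsets of $Z$ such that $[A]_U\subseteq\bD$ for all $U\in\mathcal{U}$. If $\mathcal{U}$ covers $A$ then $[A]_Z\subseteq\SU_0(\bD)$. If $\mathcal{U}$ covers $Z$ then $[A]_Z\subseteq\PU_0(\bD)$.
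\end{lemma}
\begin{proof}
Given a continuous $f:\ww\longrightarrow Z$, partition $f^{-1}[\bigcup\mathcal{U}]$ into sets $\Ne_s$, each of which is mapped into a member of $\mathcal{U}$. Composing $f$ with a retraction onto $\Ne_s$ shows that $f^{-1}[A]$ agrees on $\Ne_s$ with a member of $\bD$.
\end{proof}

\begin{lemma}\label{lem_limits}
Let $\bG_0\subsetneq\bG_1\subsetneq\cdots$ be non-selfdual Wadge classes with union $\bD$. Let $Z$ be a non-empty Polish space, and let $A\subseteq Z$ satisfy $\bD\subseteq[A]_Z\subseteq\SU_0(\bD)$. Then $[A]_Z$ is $\SU_0(\bD)$ or $\PU_0(\bD)$. If $Z$ is compact then $[A]_Z\neq\PU_0(\bD)$.
\end{lemma}
\begin{proof}
Set $\bG=[A]_Z$. By Wadge's Lemma, $\bD$ is selfdual. Hence $\SU_0(\bD)$ is a Wadge class whose intersection with its dual is $\PU_0(\bD)$ (see \cite[\S4.2]{medini}). It is contained in $\Ss$ because $\bD\subseteq\bG$. If $\bG\neq\SU_0(\bD)$ then $\bGc\subseteq\SU_0(\bD)$ by Wadge's Lemma, so $\bG\subseteq\PU_0(\bD)\subseteq\PU_0(\bG)=\bG$.

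Now assume that $Z$ is compact and $\bG=\PU_0(\bD)$. By Lemma \ref{lem_lift}, the open sets $\pi[\Ne_s]$ such that $[A]_{\pi[\Ne_s]}$ is contained in some $\bG_n$ cover $Z$. A finite subcover and Lemma \ref{lem_glue} give $\bG\subseteq\PU_0(\bG_n)=\bG_n$ for some $n$. This contradicts $\bG_{n+1}\subseteq\bG$.
\end{proof}

\section{Wadge theory: productive classes}\label{sec_productive}

\subsection{Closure under finite intersections}

The classes $\bS^0_\xi$, $\bP^0_\xi$ and $\Diff_2(\bS^0_\xi)$ are productive for $2\leq\xi<\omega_1$. We begin by identifying the smallest productive classes.

\begin{lemma}\label{lem_small}
Let $\bG$ be productive.
\begin{enumerate}
\item If $\ell(\bG)\geq\xi$ and $\bS^0_{1+\xi}\nsubseteq\bG$, then $\bG=\bP^0_{1+\xi}$.
\item Either $\bG$ is one of $\bS^0_2$, $\bP^0_2$, $\Diff_2(\bS^0_2)$, or $\bG$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), Wadge's Lemma gives $\bG\subseteq\bP^0_{1+\xi}$. If the inclusion were strict, it would also give $\bG\subseteq\bS^0_{1+\xi}$. Then $\bG=\bD^0_{1+\xi}$ would be selfdual.

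The same argument works with $\bS$ and $\bP$ interchanged. So if $\bG$ is neither $\bS^0_2$ nor $\bP^0_2$, then it contains both, hence it contains $\Diff_2(\bS^0_2)$. If $\bG\neq\Diff_2(\bS^0_2)$ then, by Wadge's Lemma, $\bG$ contains every union of a $\bS^0_2$ set and a $\bP^0_2$ set. Every Boolean combination of $\bS^0_2$ sets is a finite intersection of such unions, so $\bG$ is good.
\end{proof}

\begin{lemma}\label{lem_cover}
Let $\bG$ be productive, with $\ell(\bG)\geq\xi$ and $\bS^0_{1+\xi}\subseteq\bG$. Let $Z$ be a Polish space. Assume that $A\subseteq Z$ is covered by sets $D_n\in\bS^0_{1+\xi}(Z)$ for $n\in\omega$ such that $A\cap D_n\in\bG(D_n)$. Then $A\in\bG(Z)$.
\end{lemma}
\begin{proof}
The hypotheses pass to continuous preimages, so we may assume that $Z=\ww$. By Lemma \ref{lem_subspace}, there are $A_n\in\bG$ with $A\cap D_n=A_n\cap D_n$. Set $D=\bigcup_nD_n$. Given a continuous $f:\ww\longrightarrow D$, use \cite[Theorem 22.16]{kechris} to partition $\ww$ into $\bS^0_{1+\xi}$ sets $V_n\subseteq f^{-1}[D_n]$. Then
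$$
f^{-1}[A]=\bigcup_n(f^{-1}[A_n]\cap V_n)\in\PU_\xi(\bG)=\bG.
$$
Thus $A\in\bG(D)$, and Lemma \ref{lem_subspace} gives $B\in\bG$ with $A=B\cap D$. Since $D\in\bG$, it follows that $A\in\bG$.
\end{proof}

The next lemma will be needed only in \S\ref{sec_uniform}.

\begin{lemma}\label{lem_level_one}
Let $\bG\neq\bP^0_2$ be productive, with $\ell(\bG)=1$. Then every member of $\bG$ is the intersection of a member of $\bGc$ and a $\bS^0_2$ set.
\end{lemma}
\begin{proof}
This is clear for $\bS^0_2$ and $\Diff_2(\bS^0_2)$, so by Lemma \ref{lem_small} we may assume that $\bG$ is good. By Theorem \ref{thm_expansion}, we have $\bG=\bL^{(1)}$ for a non-selfdual $\bL$, and $\ell(\bL)=0$ since otherwise $\ell(\bG)\geq2$. Notice that $\bGc=\bLc^{(1)}$. Let $\eta$, $\bD$ and $\bG_\ast$ be given by Theorem \ref{thm_sd}.

Suppose that $\ww\in\bG_\ast$. Every member of $\bLc$ has the form
$$
S\cup(A_\ast\setminus U)=\big(S\cup(\ww\setminus U)\big)\cap(A_\ast\cup U),
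$$
where $S\cup(\ww\setminus U)\in\bL$, $A_\ast\in\bGc_\ast\subseteq\bD\subseteq\bL$, and $U$ is open. Taking $\bS^0_2$-measurable preimages, we see that every member of $\bGc$ has the form $B\cap(C\cup F)$, with $B,C\in\bG$ and $F\in\bS^0_2$. By Theorem \ref{thm_closure}, this yields the contradiction $\bGc\subseteq\bG$.

Therefore $\bG_\ast=\{\varnothing\}$. So every member of $\bL$ has the form $S=(S\cup(\ww\setminus U))\cap U$, where $S\cup(\ww\setminus U)\in\bLc$ and $U$ is open. Taking $\bS^0_2$-measurable preimages concludes the proof.
\end{proof}

\subsection{Closure under countable intersections}

The definition of a $\sigma$-productive class does not mention the level, because of the following lemma.

\begin{lemma}\label{lem_borel}
Let $\bG$ be $\sigma$-productive. Then $\ell(\bG)\geq\xi$ for all $\xi<\omega_1$, so $\bG$ is productive. Furthermore, if $Z$ is a zero-dimensional Polish space, $A\in\bG(Z)$ and $f:\ww\longrightarrow Z$ is Borel, then $f^{-1}[A]\in\bG$.
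\end{lemma}
\begin{proof}
Let $\xi\geq1$, and assume inductively that $\ell(\bG)\geq\eta$ for all $\eta<\xi$. Since $\bG$ contains the Borel sets, Theorem \ref{thm_closure} shows that $\bG$ is closed under unions with $\bS^0_{1+\eta}$ sets for $\eta<\xi$. Every $\bP^0_{1+\xi}$ set is a countable intersection of such sets, so $\bG$ is closed under unions with $\bP^0_{1+\xi}$ sets. If $A_n\in\bG$ and the sets $V_n\in\bS^0_{1+\xi}$ partition $\ww$, it follows that
$$
\bigcup_n(A_n\cap V_n)=\bigcap_n\big(A_n\cup(\ww\setminus V_n)\big)\in\bG.
$$
Hence $\ell(\bG)\geq\xi$.

Given $\xi<\omega_1$, use Theorem \ref{thm_expansion} to write $\bG=\bL^{(\xi\cdot\omega)}$. Then $\bG^{(\xi)}=\bL^{(\xi+\xi\cdot\omega)}=\bG$, as in \cite[\S4.1]{medini}. This proves the last assertion for $Z=\ww$. The general case follows because $Z$ is homeomorphic to a retract of $\ww$.
\end{proof}

There is no Borel way of enumerating all countable compact sets. The game in the next proof allows us to deal only with closed relations whose sections are all countable.

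\begin{theorem}\label{thm_countable}
If $\bG$ is $\sigma$-productive and $X\in\bG(2^\omega)$, then $\KK_\omega(X)\in\bG(\KK(2^\omega))$.
\end{theorem}
\begin{proof}
We may assume that $X$ is non-empty. Fix $t_0\in X$ and a set $B$ that generates $\bG$. Let $h:\ww\longrightarrow\KK(2^\omega)$ be continuous. Set $A=h^{-1}[\KK_\omega(X)]$ and $P=h^{-1}[\KK_\omega(2^\omega)]$, so that $A\subseteq P\in\bP^1_1$.

Consider the game in which Players I and II alternately play the digits of $x\in\ww$ and $y\in\ww$ respectively. Player II wins if
$$
x\notin P\quad\text{or}\quad(x\in A\leftrightarrow y\in B).
$$
Since $\bP^1_1\subseteq\bG\subseteq\Ss$, the class $\Ss$ consists of the projective sets or of all sets. So the payoff is in $\Ss$, and the game is determined.

A winning strategy for Player I gives a continuous $\sigma:\ww\longrightarrow\ww$ such that, for every $y$, the set $h(\sigma(y))$ is countable and
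$$
y\notin B\leftrightarrow h(\sigma(y))\subseteq X.
$$
The closed set $\{(y,t):t\in h(\sigma(y))\cup\{t_0\}\}$ has non-empty countable sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{kechris}, there are Borel $e_n:\ww\longrightarrow2^\omega$ such that $h(\sigma(y))\cup\{t_0\}=\{e_n(y):n\in\omega\}$. Lemma \ref{lem_borel} now gives $\ww\setminus B=\bigcap_ne_n^{-1}[X]\in\bG$, which is impossible because $\bG$ is non-selfdual.

So Player II has a winning strategy. It gives a continuous $\tau:\ww\longrightarrow\ww$ such that $A=P\cap\tau^{-1}[B]$. Hence $A\in\bG$.
\end{proof}

\section{Ideals of compact sets}\label{sec_ideals}

\subsection{Local complexity}\label{sub_local}

Throughout this subsection, $\II$ is an ideal on a Polish space $E$ that is dense in $\KK(E)$, and $K\in\II$ is non-empty.

\begin{definition}
By Theorem \ref{thm_basics}(2), the class $[\II]_{\Ball(K,\varepsilon)}$ is the same for all sufficiently small $\varepsilon>0$. We call it the \emph{local complexity} of $\II$ at $K$, and denote it by $\bG_K$.
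\end{definition}

Passing to open sets of minimal complexity is a familiar step in the study of homogeneity (see for example \cite{ems}). In the next three proofs, $\varepsilon$ is so small that $[\II]_{\Ball(K,\delta)}=\bG_K$ whenever $0<\delta\leq\varepsilon$.

\begin{lemma}\label{lem_local_basic}
The class $\bG_K$ is non-selfdual, contains $\ww$, and is closed under finite intersections. Furthermore, $\bG_K\subseteq\bG_{K\cup L}$ for every $L\in\II$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem_lift} to $Z=\Ball(K,\varepsilon)$, and pick $x$ with $\pi(x)=K$. If $\bG_K$ were selfdual, Theorem \ref{thm_basics}(3) would give $s\subseteq x$ with $[\II]_{\pi[\Ne_s]}\subsetneq\bG_K$. This is impossible, since $\pi[\Ne_s]$ contains a ball around $K$.

The constant function with value $K$ shows that $\ww\in\bG_K$. If $f$ and $g$ take values in $\Ball(K,\varepsilon)$ then so does $x\mapsto f(x)\cup g(x)$, which gives closure under finite intersections. Finally, the function $M\mapsto M\cup L$ sends each $\Ball(K,\delta)$ into $\Ball(K\cup L,\delta)$, and $M\cup L\in\II$ iff $M\in\II$.
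\end{proof}

\begin{lemma}\label{lem_local_level}
We have $\ell(\bG_K)\geq1$. Hence either $\bG_K=\{\ww\}$ or $\bG_K$ is productive.
\end{lemma}
\begin{proof}
We first show how to abandon a reduction outside a closed set.

\smallskip
\noindent\textbf{Claim.} Let $C\subseteq\ww$ be closed, and let $g:\ww\longrightarrow\Ball(K,\delta)$ be continuous. Then there is a continuous $g':\ww\longrightarrow\Ball(K,\delta)$ that agrees with $g$ on $C$ and maps $\ww\setminus C$ into $\II$.

\noindent\textit{Proof.} The sets $\Ne_s$, where $s$ is minimal such that $\Ne_s\cap C=\varnothing$, partition $\ww\setminus C$. For each such $s$, pick $x_s\in\Ne_s$. By density, pick $L_s\in\II\cap\Ball(K,\delta)$ with $d(L_s,g(x_s))<2^{-|s|}$. Let $g'$ agree with $g$ on $C$ and have constant value $L_s$ on $\Ne_s$. Only continuity at points $x\in C$ needs to be checked. If $y\in\Ne_{x\re k}\setminus C$, then the piece $\Ne_s$ that contains $y$ satisfies $s\supseteq x\re k$. So $g'(y)$ is within $2^{-k}$ of a point of $g[\Ne_{x\re k}]$, which suffices. $\blacksquare$
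\smallskip

Let $A\in\PU_1(\bG_K)$. Write each piece of the corresponding partition as a countable union of closed sets. This gives closed sets $C_m$ that cover $\ww$, and sets $A_m\in\bG_K$ such that $A\cap C_m=A_m\cap C_m$. For each $m$, partition the open set $\ww\setminus\bigcup_{j<m}C_j$ into clopen sets $O_{m,i}$ for $i\in\omega$, some of which may be empty.

The set $A_m$ is the preimage of $\II$ under a continuous function into $\Ball(K,2^{-m-i}\varepsilon)$. Apply the Claim to this function and $C_m$, then redefine the result to be $K$ outside $O_{m,i}$. We obtain a continuous $g_{m,i}:\ww\longrightarrow\Ball(K,2^{-m-i}\varepsilon)$ such that:
\begin{itemize}
\item $g_{m,i}(x)=K$ if $x\notin O_{m,i}$,
\item $g_{m,i}(x)\in\II$ if $x\in O_{m,i}\setminus C_m$,
\item $g_{m,i}(x)\in\II\leftrightarrow x\in A$ if $x\in O_{m,i}\cap C_m$.
\end{itemize}
Define
$$
f(x)=K\cup\bigcup_{m,i\in\omega}g_{m,i}(x).
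$$
Given $x$, let $m(x)$ be least such that $x\in C_{m(x)}$. Then $x\in O_{m,i}$ for exactly one $i$ when $m\leq m(x)$, and for no $i$ when $m>m(x)$. So the union has only finitely many distinct terms, and $f(x)\in\Ball(K,\varepsilon)$. All terms belong to $\II$, except possibly the one with $m=m(x)$ and $x\in O_{m,i}$. That term belongs to $\II$ iff $x\in A$. Hence $f^{-1}[\II]=A$.

Finally, $f$ is uniformly within $2^{-k}\varepsilon$ of the continuous function obtained by keeping only $K$ and the terms with $m+i<k$. So $f$ is continuous, and $A\in\bG_K$.
\end{proof}

The last paragraph of the next proof is the argument from \cite{klw} for Theorem \ref{thm_klw}, carried out near $K$.

\begin{lemma}\label{lem_local_sigma}
If $\II$ is a $\sigma$-ideal, then $\bG_K$ is $\{\ww\}$, $\bP^0_2$, or a $\sigma$-productive class.
\end{lemma}
\begin{proof}
Given $A_n\in\bG_K$, choose continuous $f_n:\ww\longrightarrow\Ball(K,2^{-n-1}\varepsilon)$ with $f_n^{-1}[\II]=A_n$. Set $f(x)=K\cup\bigcup_nf_n(x)$. Since the $f_n$ converge uniformly to $K$, each $f(x)$ is compact and $f:\ww\longrightarrow\Ball(K,\varepsilon)$ is continuous. Since $\II$ is a $\sigma$-ideal, $f^{-1}[\II]=\bigcap_nA_n$. So $\bG_K$ is closed under countable intersections.

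Assume that $\bG_K$ is neither $\{\ww\}$ nor $\bP^0_2$. By Lemma \ref{lem_local_level} it contains $\bD^0_2$, so it contains $\bP^0_2$. The inclusion is strict, hence $\bS^0_2\subseteq\bG_K$ by Wadge's Lemma.

Let $Q$ be a countable dense subset of $2^\omega\subseteq\ww$. There is a continuous $g:2^\omega\longrightarrow\Ball(K,\varepsilon/2)$ with $g^{-1}[\II]=Q$. Define a continuous $G:\KK(2^\omega)\longrightarrow\Ball(K,\varepsilon)$ by setting $G(C)=K\cup\bigcup g[C]$. Then $G^{-1}[\II]=\KK(Q)$, which is $\bP^1_1$-complete by a theorem of Hurewicz (see \cite[\S27.B]{kechris}). Therefore $\bP^1_1\subseteq\bG_K$.
\end{proof}

\subsection{Existence}

We now realize the productive and $\sigma$-productive classes. For good productive classes, one could also start from the ideals of subsets of $\omega$ constructed in \cite{ve} and \cite[\S7.2]{medini}, but compact sets allow a shorter argument.

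\begin{theorem}\label{thm_existence}
Let $X\subseteq2^\omega$, and set $\bG=[X]_{2^\omega}$.
\begin{enumerate}
\item If $\bG$ is one of $\{\ww\}$, $\bD^0_1$, $\bS^0_1$, $\bP^0_1$, $\Diff_2(\bS^0_1)$, $\bP^0_2$, then the $\sigma$-ideal $\KK(X)$ has complexity $\bG$.
\item If $\bG$ is productive and $\bG\neq\bP^0_2$, then the ideal $\Fin(X)$ has complexity $\bG$.
\item If $\bG$ is $\sigma$-productive, then the $\sigma$-ideal $\KK_\omega(X)$ has complexity $\bG$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case, the function $t\mapsto\{t\}$ shows that the complexity contains $\bG$. So only the upper bounds are at issue. For (1), notice that $X\mapsto\KK(X)$ preserves the whole space, open sets, closed sets and intersections. For (3), apply Theorem \ref{thm_countable}.

In (2), we have $\bS^0_2\subseteq\bG$ by Lemma \ref{lem_small}. Each $D_n=\{K\in\KK(2^\omega):|K|=n\}$ is a difference of closed sets. The functions $p_0,\ldots,p_{n-1}:D_n\longrightarrow2^\omega$ that list $K$ in lexicographic order are continuous. Hence
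$$
\Fin(X)\cap D_n=\{K\in D_n:p_i(K)\in X\text{ for all }i<n\}\in\bG(D_n).
$$
Now apply Lemma \ref{lem_cover} with $\xi=1$.
\end{proof}

\begin{proposition}\label{prop_sums}
Let $\II_n$ be ideals on $2^\omega$ whose complexities $\bG_n$ are non-selfdual and strictly increasing, and set $\bD=\bigcup_n\bG_n$. Then there is an ideal on $\omega\times2^\omega$ of complexity $\PU_0(\bD)$, and there is an ideal on $2^\omega$ of complexity $\SU_0(\bD)$. If each $\II_n$ is a $\sigma$-ideal, then these can be taken to be $\sigma$-ideals.
\end{proposition}
\begin{proof}
Set $E_0=\omega\times2^\omega$, and let $E$ be its one-point compactification, which is homeomorphic to $2^\omega$. Let $\II$ consist of the $K\in\KK(E_0)$ whose $n$-th section belongs to $\II_n$ for every $n$. This is an ideal on both $E_0$ and $E$, and it is a $\sigma$-ideal if each $\II_n$ is. On either space, its complexity contains $\bD$.

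The sets $\KK(n\times2^\omega)$ are open in $\KK(E)$ and cover $\KK(E_0)$. By Lemma \ref{lem_obvious}, we have $[\II]_{\KK(n\times2^\omega)}\subseteq\bG_n$. So Lemma \ref{lem_glue} gives $[\II]_{\KK(E_0)}\subseteq\PU_0(\bD)$ and $[\II]_{\KK(E)}\subseteq\SU_0(\bD)$. The first inclusion is an equality because Wadge classes are closed under $\PU_0$. The second is an equality by Lemma \ref{lem_limits}.
\end{proof}

\subsection{The classification of the complexities}

Recall that the conventions of \S\ref{sub_det} are in force.

\begin{theorem}\label{thm_main}
A Wadge class $\bG$ is the complexity of an ideal on some Polish space iff one of the following holds:
\begin{enumerate}
\item $\bG$ is one of $\{\ww\}$, $\bD^0_1$, $\bS^0_1$, $\bP^0_1$, $\Diff_2(\bS^0_1)$,
\item $\bG$ is productive,
\item $\bG=\SU_0(\bigcup_n\bG_n)$ for some productive classes $\bG_0\subsetneq\bG_1\subsetneq\cdots$,
\item $\bG=\PU_0(\bigcup_n\bG_n)$ for some productive classes $\bG_0\subsetneq\bG_1\subsetneq\cdots$.
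\end{enumerate}
The same holds for $\sigma$-ideals, after adding $\bP^0_2$ to $(1)$ and replacing ``productive'' by ``$\sigma$-productive'' throughout. In both versions, the classes in $(1)$--$(3)$ are realized on $2^\omega$, while those in $(4)$ are realized on $\omega\times2^\omega$ and on no compact space.
\end{theorem}
\begin{proof}
Each class in (1) or (2) is $\bD^0_1$ or non-selfdual, so it has the form $[X]_{2^\omega}$. Thus the existence claims follow from Theorem \ref{thm_existence} and Proposition \ref{prop_sums}. By Lemma \ref{lem_limits}, the classes in (4) do not occur on compact spaces.

Conversely, let $\II$ be an ideal on a Polish space $E$, and set $\bG=[\II]$. If $\II=\{\varnothing\}$ then $\bG=\bD^0_1$, so assume otherwise. Let $F$ be the closure of $\bigcup\II$. Since $\II$ contains all finite subsets of $\bigcup\II$, it is dense in $\KK(F)$. Set $\bG'=[\II]_{\KK(F)}$, so that $\bG'\subseteq\bG$.

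\smallskip
\noindent\textbf{Claim.} Every member of $\bG$ is the intersection of a member of $\bG'$ and a closed set.

\noindent\textit{Proof.} Let $f:\ww\longrightarrow\KK(E)$ be continuous, and consider the closed set $C=f^{-1}[\KK(F)]$. If $C$ is empty then so is $f^{-1}[\II]$. Otherwise, $f^{-1}[\II]=C\cap(f\circ r)^{-1}[\II]$, where $r$ is a retraction onto $C$. $\blacksquare$
\smallskip

We apply \S\ref{sub_local} to $\II$ as an ideal on $F$. Cover $\II\setminus\{\varnothing\}$ by countably many balls of $\KK^\ast(F)$, centered at sets $K_n\in\II$, such that the complexity of $\II$ in the $n$-th ball is $\bG_{K_n}$. Set
$$
\bG_n=\bG_{K_0\cup\cdots\cup K_n}\quad\text{and}\quad\bD=\bigcup_n\bG_n.
$$
By Lemma \ref{lem_local_basic}, we have $\bG_{K_n}\subseteq\bG_n\subseteq\bG_{n+1}$. The complexity of $\II$ in the open set $\{\varnothing\}$ is $\{\ww\}\subseteq\bD$. So Lemma \ref{lem_glue} gives
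$$
\bD\subseteq\bG'\subseteq\SU_0(\bD).
$$

\noindent\textbf{Case 1.} $\bD=\{\ww\}$.

Then $\bG'\subseteq\bS^0_1$, so $\bG\subseteq\Diff_2(\bS^0_1)$ by the Claim. If $\bG$ is contained in $\bS^0_1$ or in $\bP^0_1$, then it is one of the first four classes in (1). Otherwise, it contains both $\bS^0_1$ and $\bP^0_1$ by Wadge's Lemma. Then $\bG=\Diff_2(\bS^0_1)$ by Lemma \ref{lem_obvious}.

\smallskip
\noindent\textbf{Case 2.} $\bD\neq\{\ww\}$.

By Lemma \ref{lem_local_level}, after discarding finitely many terms, we may assume that each $\bG_n$ is productive. In particular, $\bD$ is closed under intersections with closed sets, and hence so is $\SU_0(\bD)$. By the Claim,
$$
\bD\subseteq\bG\subseteq\SU_0(\bD).
$$
If $\bD=\bG_n$ for some $n$, then $\SU_0(\bD)\subseteq\PU_1(\bG_n)=\bG_n$, so (2) holds. Otherwise, pass to a strictly increasing subsequence. Lemma \ref{lem_limits} then shows that (3) or (4) holds.

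Finally, assume that $\II$ is a $\sigma$-ideal. By Lemma \ref{lem_local_sigma}, each $\bG_n$ in Case 2 is either $\bP^0_2$ or $\sigma$-productive. A strictly increasing sequence has at most one term equal to $\bP^0_2$, which can be discarded. This gives the version for $\sigma$-ideals.
\end{proof}

To illustrate the theorem, we compute the first few complexities beyond Theorem \ref{thm_klw}. Let $\mathbf{B}_\delta$ be the class of countable intersections of Boolean combinations of analytic sets.

\begin{corollary}\label{cor_gaps}
Assume that $\Ss$ contains the projective sets. Then $\bP^1_1\subsetneq\Diff_2(\bP^1_1)\subsetneq\mathbf{B}_\delta$ are complexities of $\sigma$-ideals. Every other complexity of a $\sigma$-ideal is contained in $\bP^0_2$ or contains $\mathbf{B}_\delta$.
\end{corollary}
\begin{proof}
The members of $\Diff_2(\bP^1_1)$ are the sets $A\cap C$ with $A\in\bS^1_1$ and $C\in\bP^1_1$. The members of $\mathbf{B}_\delta$ are the sets $\bigcap_n(A_n\cup C_n)$ with $A_n\in\bS^1_1$ and $C_n\in\bP^1_1$. So all three classes are closed under countable intersections. They have universal sets, hence they are non-selfdual Wadge classes. Thus they are $\sigma$-productive. The inclusions are strict because each class contains the dual of the preceding one.

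By Wadge's Lemma, a $\sigma$-productive class other than $\bP^1_1$ contains $\bS^1_1$, hence $\Diff_2(\bP^1_1)$. If it is also different from $\Diff_2(\bP^1_1)$, then it contains the dual of that class, hence $\mathbf{B}_\delta$. A class as in (3) or (4) contains infinitely many $\sigma$-productive classes, so it contains $\mathbf{B}_\delta$ too.
\end{proof}

\section{Uniform ideals}\label{sec_uniform}

\subsection{Definition and basic properties}

The classes in rows (3) and (4) arise from ideals whose complexity varies from place to place. We now exclude this behavior.

\begin{definition}
An ideal $\II$ on $E$ is \emph{uniform} if it is dense in $\KK(E)$ and $[\II]_{\KK(U)}=[\II]$ for every non-empty open $U\subseteq E$.
\end{definition}

\begin{lemma}\label{lem_uniform}
If $\II$ is a uniform ideal on $E$, then $[\II]_W=[\II]$ for every non-empty open $W\subseteq\KK^\ast(E)$. Hence $[\II]$ is either $\{\ww\}$ or productive.
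\end{lemma}
\begin{proof}
Pick $K\in\II\cap W$ and $\delta>0$ with $\Ball(K,\delta)\subseteq W$. Let $U$ be the open $\delta$-neighborhood of $K$ in $E$. The function $L\mapsto K\cup L$ sends $\KK(U)$ into $W$, so $[\II]=[\II]_{\KK(U)}\subseteq[\II]_W$. In particular $[\II]=\bG_K$, and Lemma \ref{lem_local_level} applies.
\end{proof}

The following proposition supplies many examples. We view $2^\omega$ as a group under coordinatewise addition.

\begin{proposition}\label{prop_invariant}
Every translation-invariant ideal $\II\neq\{\varnothing\}$ on $2^\omega$ is uniform, and it is either meager or comeager.
\end{proposition}
\begin{proof}
The ideal contains all finite sets, so it is dense. Given $s\in2^n$, set $C_s=\Ne_s\cap2^\omega$. The natural homeomorphism between $\KK(2^\omega)$ and $\prod_{s\in2^n}\KK(C_s)$ carries $\II$ to $\prod_{s\in2^n}(\II\cap\KK(C_s))$. The factors are translates of each other, so by Lemma \ref{lem_obvious} they all have complexity $[\II]$. Hence $\II$ is uniform.

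If $\II$ is not meager then, for some $n$ and some non-empty $T\subseteq2^n$, it is comeager in the basic open set $\prod_{s\in T}\KK^\ast(C_s)\times\prod_{s\notin T}\{\varnothing\}$. By the Kuratowski--Ulam theorem and invariance, it is comeager in $\KK^\ast(C_s)$ for every $s\in2^n$. It follows that $\II$ is comeager.
\end{proof}

\subsection{Existence: the negative result}

\begin{theorem}\label{thm_meager}
Let $\II$ be a uniform ideal on a Polish space $E$, of complexity $\bG$. If $\ell(\bG)=1$ and $\bG\neq\bP^0_2$, then $\II$ is meager.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_uniform}, the class $\bG$ is productive. Let $\pi:\ww\longrightarrow\KK^\ast(E)$ be given by Lemma \ref{lem_lift}. By Lemma \ref{lem_level_one}, we can write $\pi^{-1}[\II]=B\cap F$ with $B\in\bGc$ and $F\in\bS^0_2$.

Suppose that $\II$ is not meager. Then it is comeager in a non-empty open subset of $\KK^\ast(E)$. Since $\pi$ is a continuous open surjection, $\pi^{-1}[\II]$ is not meager. Hence $F$ contains some $\Ne_s$, and so $[\II]_{\pi[\Ne_s]}\subseteq\bGc$. By Lemma \ref{lem_uniform}, this gives the contradiction $\bG\subseteq\bGc$.
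\end{proof}

In particular, a non-meager uniform ideal whose complexity is not contained in $\bP^0_2$ is $\bS^0_3$-hard or $\bP^0_3$-hard, by Lemma \ref{lem_small}. This is the kind of conclusion obtained in \cite{msz}.

\subsection{Existence: the positive result}

\begin{theorem}\label{thm_uniform_existence}
Let $\bG$ be good and productive. Then there is a meager uniform ideal on $2^\omega$ of complexity $\bG$. If $\ell(\bG)\geq2$, there is also a comeager one. If $\bG$ is $\sigma$-productive, both can be taken to be $\sigma$-ideals.
\end{theorem}
\begin{proof}
Choose pairwise disjoint nowhere dense Cantor sets $M_j\subseteq2^\omega$ for $j\in\omega$, so that every non-empty open set contains one of them. Choose $X_j\subseteq M_j$ with $[X_j]_{M_j}=\bG$. Set $M=\bigcup_jM_j$ and $X=\bigcup_jX_j$. Then $X$ is dense, and $X\in\bG(2^\omega)$ by Lemma \ref{lem_cover}. By considering singletons, we obtain the following criterion: an ideal $\II\in\bG(\KK(2^\omega))$ such that $M\cap\bigcup\II=X$ is uniform of complexity $\bG$.

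By Theorem \ref{thm_existence}, the criterion applies to $\Fin(X)$, and also to $\KK_\omega(X)$ when $\bG$ is $\sigma$-productive. These ideals are meager, because the generic member of $\KK^\ast(2^\omega)$ is perfect. It remains to find the comeager examples, so assume that $\ell(\bG)\geq2$. Notice that $\KK(G)$ is comeager whenever $G$ is a dense $G_\delta$ subset of $2^\omega$.

\smallskip
\noindent\textbf{Case 1.} $\bG$ is $\sigma$-productive.

Let $\II=\{K:K\cap M_j\in\KK_\omega(X)\text{ for all }j\}$. This is a $\sigma$-ideal that contains $\KK(2^\omega\setminus M)$. The functions $K\mapsto K\cap M_j$ are Borel, so $\II\in\bG(\KK(2^\omega))$ by Lemma \ref{lem_borel} and Theorem \ref{thm_countable}. The criterion applies.

\smallskip
\noindent\textbf{Case 2.} $\bG$ is not $\sigma$-productive, and $\bS^0_3\subseteq\bG$.

Let $\II=\{K:K\cap M\in\Fin(X)\}$. This is an ideal that contains $\KK(2^\omega\setminus M)$. Given pairwise disjoint sets $P_0,\ldots,P_{n-1}$, each of which is a clopen subset of some $M_j$, consider
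$$
D=\Big\{K:|K\cap P_i|=1\text{ for all }i<n\text{, and }K\cap M\subseteq\bigcup_{i<n}P_i\Big\}.
$$
There are countably many such sets $D$, and they cover $\II$. The condition $K\cap P_i\neq\varnothing$ is closed, the condition $|K\cap P_i|\geq2$ is $F_\sigma$, and $M\setminus\bigcup_iP_i$ is $F_\sigma$. So $D$ is $G_\delta$.

The function $p_i:D\longrightarrow P_i$ that selects the point of $K\cap P_i$ has closed graph, so it is continuous by the compactness of $P_i$. Therefore
$$
\II\cap D=\{K\in D:p_i(K)\in X\text{ for all }i<n\}\in\bG(D).
$$
By Lemma \ref{lem_cover} with $\xi=2$, we have $\II\in\bG(\KK(2^\omega))$. The criterion applies.

\smallskip
\noindent\textbf{Case 3.} $\bS^0_3\nsubseteq\bG$.

Then $\bG=\bP^0_3$ by Lemma \ref{lem_small}. Fix a countable dense $Q\subseteq2^\omega$, and let $\II$ be the ideal of compact sets with no limit point in $Q$. It contains $\KK(2^\omega\setminus Q)$, so it is dense and comeager. It is $\bP^0_3$, because for each $q$ the condition that $q$ is not a limit point of $K$ is $F_\sigma$.

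Let $U\subseteq2^\omega$ be non-empty and open. Pick $p\in U\setminus Q$ and pairwise disjoint non-empty clopen sets $V_j\subseteq U\setminus\{p\}$ that converge to $\{p\}$. Pick $q_j\in Q\cap V_j$, and distinct points $t_{j,k}\in V_j\setminus\{q_j\}$ that converge to $q_j$ as $k\to\infty$. Define a continuous $f:2^{\omega\times\omega}\longrightarrow\KK(U)$ by setting
$$
f(a)=\{p\}\cup\{q_j:j\in\omega\}\cup\{t_{j,k}:a(j,k)=1\}.
$$
Then $f(a)\in\II$ iff $\{k:a(j,k)=1\}$ is finite for every $j$. This condition is $\bP^0_3$-complete (see \cite[\S23.A]{kechris}), so $\II$ is uniform of complexity $\bP^0_3$.
\end{proof}

\subsection{The topological classification}

Uniqueness is a consequence of the following theorem from \cite{steel}. It is stated there for ``reasonably closed'' classes, and good classes are shown to be reasonably closed in \cite{cmm_homogeneous}.

\begin{theorem}[Steel]\label{thm_steel}
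Let $\bG$ be good, and let $X,Y\subseteq2^\omega$ satisfy $[X]_U=[Y]_U=\bG$ for every non-empty open $U\subseteq2^\omega$. If $X$ and $Y$ are both meager or both comeager, then some homeomorphism of $2^\omega$ maps $X$ onto $Y$.
\end{theorem}

Call two ideals $\II$ and $\JJ$ on $2^\omega$ \emph{equivalent} if some homeomorphism of $\KK(2^\omega)$ maps $\II$ onto $\JJ$.

\begin{theorem}\label{thm_top}
Let $\bG\nsubseteq\Diff_2(\bS^0_2)$ be a Wadge class. There is a uniform ideal on $2^\omega$ of complexity $\bG$ iff $\bG$ is productive. In this case, the following hold for the uniform ideals on $2^\omega$ of complexity $\bG$.
\begin{itemize}
\item If $\ell(\bG)=1$, then they are all meager, and they are all equivalent.
\item If $\ell(\bG)\geq2$ then, up to equivalence, exactly one of them is meager and exactly one is comeager.
\item If $\bG$ is $\sigma$-productive, then both of these are equivalent to $\sigma$-ideals.
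\end{itemize}
\end{theorem}
\begin{proof}
Productivity is necessary by Lemma \ref{lem_uniform}. If $\bG$ is productive, then it is good by Lemma \ref{lem_small}. The claims about existence and category are then given by Theorems \ref{thm_meager} and \ref{thm_uniform_existence}. Since $\KK^\ast(2^\omega)$ is homeomorphic to $2^\omega$, Lemma \ref{lem_uniform} and Theorem \ref{thm_steel} give the required homeomorphisms of $\KK^\ast(2^\omega)$. Extend them by fixing $\varnothing$.
\end{proof}

By Proposition \ref{prop_invariant}, it follows that a translation-invariant ideal on $2^\omega$ whose complexity is not contained in $\Diff_2(\bS^0_2)$ is determined up to equivalence by its complexity and its Baire category.

\end{document}
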